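# Pluricanonical maps and syzygies of free quotients

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the tricanonical system of every variety isogenous to a product of curves is very ample, and that $|5K_X|$ is birational for every variety of general type $X$ generically finite over an étale quotient of an abelian variety. We also prove Mukai's conjecture for such quotients, up to an additive constant depending only on the dimension.

## Introduction

A basic problem on a projective variety is to decide which multiples of a given divisor embed it. The answer usually depends on the dimension, but for abelian varieties it does not. If $L$ is ample, then $L^3$ is very ample by the theorem of Lefschetz, and $L^{p+3}$ satisfies property $N_p$ by a theorem of Pareschi [Pa1].

Irregular varieties share much of this behaviour. If $X$ is of general type and of maximal Albanese dimension, Chen and Hacon proved that $|6K_X|$ is birational, and that $|3K_X|$ is birational when $\chi(\omega_X)>0$ [CH2], [CH3]. Jiang, Lahoz and Tirabassi removed the last hypothesis [JLT]. Pareschi and Popa extended the Lefschetz theorem to adjoint bundles on varieties with finite Albanese map [PP1].

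These arguments use $\operatorname{Pic}^0(X)$, which may vanish once we divide by a free action of a finite group. The standard examples are the varieties *isogenous to a product*, the free quotients of products of curves of genus at least 2 [Cat]. The general bounds, including Kollár's for varieties with large fundamental group [Ko], grow with the dimension. In dimension three $|5K_X|$ is birational [CCZ], and Alessandro, Frapporti and Gleissner recently gave a criterion for the birationality of $|4K_X|$ [AFG].

For *hyperelliptic varieties*, the free quotients $T=A/G$ of abelian varieties, Chintapalli and Iyer gave a Lefschetz theorem and statements on syzygies [CI]. We do not use these. Mukai's conjecture predicts $N_p$ for $K_T+mL$ when $m\geq p+n+2$, where $n=\dim T$. Caucci has confirmed it in several cases [Ca2]. The general theorem of Bangere and Lacini [BaL], applied to $2L$, gives a bound growing like $2p$.

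In this paper we prove the following.

a. On a variety isogenous to a product, of any dimension, $|2K_X|$ is base point free and $|3K_X|$ is very ample (Theorem 4.2). Both multiples are optimal.

b. If $X$ is of general type and generically finite over a hyperelliptic variety, then $|mK_X|$ is birational for $m\geq5$, and for $m\geq3$ if $\chi(\omega_X)>0$ (Theorem 4.3).

c. On $T=A/G$, the divisor $K_T+mL$ satisfies $N_p$ for $m\geq p+1+(n+1)^2|G|$ (Theorem 4.4).

We do not know whether 5 can be lowered in (b). In (c) the coefficient of $p$ is optimal, but the additive constant is larger than Mukai's, so we do not prove the conjecture itself.

Our method rests on a divisibility property: the generic twisted cohomology of a sheaf pulled back from $A/G$ has dimension divisible by $|G|$. Hence evaluation along an orbit is either zero or surjective. This is a coherent analogue of the integrality of ranks over torsion free virtually abelian groups [Mo], [Li].

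## Conventions and Notations

(0.1) We work over $\mathbb C$. Numerical equivalence is denoted by $\equiv$. For a point $x$, $I_x$ is its ideal sheaf and $\mathbb C_x$ its structure sheaf. Generically finite means generically finite onto the image.

(0.2) $A$ is an abelian variety of dimension $n>0$, $\hat A=\operatorname{Pic}^0(A)$, $\mathcal P$ is the Poincaré bundle, and $q:A\times\hat A\to\hat A$ is the projection. We omit pull-backs by projections. Multiplication by $k$ is $[k]$, and $\phi_L:A\to\hat A$ is the homomorphism defined by a line bundle $L$.

(0.3) $G$ is a group of order $N\geq1$ acting freely on the variety $A$, and $\pi:A\to T=A/G$ is the quotient.

(0.4) For a smooth projective variety $X$ and a morphism $f:X\to T$, put $Y=X\times_TA$, with projections $\rho:Y\to X$ and $a:Y\to A$. For a coherent sheaf $F$ on $X$ and $P\in\hat A$, put
$$F_A=\pi^*f_*F=a_*\rho^*F,\qquad H^0(F,P)=H^0(A,F_A\otimes P)=H^0(Y,\rho^*F\otimes a^*P).$$
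We write $X^f$ for the inverse image of the largest open subset of $T$ over which $f$ is finite.

(0.5) An ample line bundle satisfies $N_0$ if it defines a projectively normal embedding. It satisfies $N_p$, $p\geq1$, if moreover the homogeneous ideal is generated by quadrics and its first $p-1$ modules of syzygies are linear.

## 1. Fourier–Mukai transforms

We collect here the known results that we use.

**Definition 1.1.** For a coherent sheaf $\mathcal G$ on $A$, let
$$V^i(\mathcal G)=\{P\in\hat A\mid H^i(A,\mathcal G\otimes P)\neq0\}.$$
The sheaf is *GV* if $\operatorname{codim}V^i(\mathcal G)\geq i$ for all $i$. It is *IT(0)* if $V^i(\mathcal G)=\emptyset$ for all $i>0$. Put
$$\Phi(\mathcal G)=Rq_*(\mathcal G\otimes\mathcal P),\qquad \mathcal G^\sharp=R\mathcal Hom(\Phi(\mathcal G),\mathcal O_{\hat A}).$$

**Theorem 1.2 ([Mu]).**

a. *$\Phi$ is an equivalence of bounded derived categories, and $Rq_*\mathcal P^{\pm1}\cong\mathbb C_0[-n]$.*

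b. *If $L$ is ample, $\phi_L^*\Phi(L)^\vee$ is a direct sum of line bundles numerically equivalent to $L$.*

**Theorem 1.3 ([H], [PP2], [PP3]).**

a. *$\mathcal G$ is GV if and only if $\mathcal G^\sharp$ is a sheaf in degree zero.*

b. *A tensor product of IT(0) vector bundles is IT(0).*

If $\mathcal G$ is GV and $J$ is a coherent sheaf on $\hat A$, the projection formula gives an isomorphism
$$\operatorname{Hom}(\mathcal G^\sharp,J)\cong H^0(A\times\hat A,\mathcal G\otimes\mathcal P\otimes J),\tag{1}$$
natural in $\mathcal G$ and $J$.

**Theorem 1.4.** *Let $Y$ be a smooth projective variety and $a:Y\to A$ a generically finite morphism.*

a. ([GL1], [GL2]) *The sheaf $a_*\omega_Y$ is GV, and $h^0(\omega_Y\otimes a^*P)=\chi(\omega_Y)$ for general $P$. The components of $V^0(a_*\omega_Y)$ are translates of abelian subvarieties.*

b. ([CH2, Theorem 1]) *If $Y$ is of general type and $a$ is its Albanese map, these abelian subvarieties generate $\hat A$.*

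**Theorem 1.5.**

a. (Mumford; [BL, §7.3]) *For ample line bundles $L_1,L_2$ on $A$,*
$$H^0(L_1\otimes L_2)=\sum_{P\in\hat A}H^0(L_1\otimes P)\cdot H^0(L_2\otimes P^{-1}).$$

b. ([EL2, Proposition 3.5]) *Let $\Theta$ be a principal polarization on an abelian variety of dimension $n$, and let $d$ be a positive integer. An effective divisor $D\equiv d\Theta$ has multiplicity at most $nd$ at every point.*

**Proposition 1.6 ([EL1, §1]).** *Let $B$ be ample and globally generated on a smooth projective variety, with $H^i(B^h)=0$ for $i,h>0$. Let $M_B$ be the kernel of $H^0(B)\otimes\mathcal O\to B$. If $H^1(M_B^{\otimes j}\otimes B^h)=0$ for $1\leq j\leq p+1$ and $h\geq1$, then $B$ satisfies $N_p$.*

## 2. Generic cohomology of free quotients

In this section we construct sections on $X$ from twisted sections on $Y$.

**Lemma 2.1.** *Let $F$ be a coherent sheaf on $T$. For general $P\in\hat A$ and every $i$, the number $h^i(A,\pi^*F\otimes P)$ is divisible by $N$.*

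*Proof.* Let $G$ act on $\hat A$ by $g\cdot P=(g^{-1})^*P$. The diagonal action on $A\times\hat A$ is free.

Call a line bundle $\mathcal Q$ on $A\times\hat A$ *universal* if its restriction to $A\times\{P\}$ is isomorphic to $P$ for every $P$. For such a bundle put
$$\mathcal S(\mathcal Q)=\mathcal Q^{-1}\otimes q^*R^iq_*(\pi^*F\otimes\mathcal Q).$$
By the seesaw theorem, two universal bundles are isomorphic locally over $\hat A$. Two such isomorphisms differ by a unit pulled back from $\hat A$, which acts inversely on the two factors of $\mathcal S$. We therefore have canonical global isomorphisms $\mathcal S(\mathcal Q)\cong\mathcal S(\mathcal Q')$, compatible with composition.

For $g\in G$ the bundle $g^*\mathcal P$ is universal. Using the linearization of $\pi^*F$, we obtain
$$g^*\mathcal S(\mathcal P)\cong\mathcal S(g^*\mathcal P)\cong\mathcal S(\mathcal P).$$
These isomorphisms involve no choices, so they satisfy the cocycle condition. Thus $\mathcal S(\mathcal P)$ descends to $(A\times\hat A)/G$. By Riemann–Roch for an étale cover, $N$ divides $\chi(\mathcal S(\mathcal P))$.

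Put $\mathcal R=R^iq_*(\pi^*F\otimes\mathcal P)$. The projection formula and Theorem 1.2.a give
$$\chi(\mathcal S(\mathcal P))=\chi(Rq_*\mathcal P^{-1}\otimes^L\mathcal R)=(-1)^n\chi(\mathbb C_0\otimes^L\mathcal R)=(-1)^n\operatorname{rank}\mathcal R.$$
The last equality follows from a finite locally free resolution of $\mathcal R$. By base change, this rank is the generic value of $h^i(A,\pi^*F\otimes P)$. ∎

For the rest of the section we fix $f:X\to T$ as in (0.4). A surjection $u:F\to\mathbb C_y$ induces, for each $P\in\hat A$, a map
$$u_P:H^0(F,P)\longrightarrow\bigoplus_{\tilde y\in\rho^{-1}(y)}P|_{a(\tilde y)}\cong\mathbb C^N.$$

**Definition 2.2** (cf. [PP1])**.** The sheaf $F$ is *continuously generated at $y$* if, for every surjection $u:F\to\mathbb C_y$, the map $u_P$ is nonzero for general $P$.

**Proposition 2.3.** *Let the coherent sheaf $F$ and the line bundle $M$ be continuously generated at $y$.*

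a. *For every $u$ as above, $u_P$ is surjective for general $P$.*

b. *$F\otimes M$ is continuously generated at $y$.*

c. *$F\otimes M$ is generated at $y$ by its global sections on $X$.*

*Proof.* a. The rank of $u_P$ is $h^0(F,P)-h^0(\ker u,P)$. For general $P$ it is divisible by $N$, by Lemma 2.1 applied to $f_*F$ and $f_*\ker u$. It is positive and at most $N$, so it equals $N$.

For the other statements, fix $u$ and a point $\tilde y$ over $y$. Every quotient of length one of $F\otimes M$ at $y$ arises from such a $u$.

b. Fix $P$ and $s\in H^0(F,P)$ with $u(s)(\tilde y)\neq0$. For general $R$, part (a) gives $t\in H^0(M,R\otimes P^{-1})$ with $t(\tilde y)\neq0$. Then $st$ is the required section.

c. For general $P$, choose $s$ as before. By (a) there is $t\in H^0(M,P^{-1})$ which is nonzero at $\tilde y$ and vanishes at all other points of $\rho^{-1}(y)$. The section $\sum_{g\in G}g^*(st)$ of $\rho^*(F\otimes M)$ descends to $X$. Only the term $g=1$ contributes to its image under $u$ at $\tilde y$, so this image is nonzero. ∎

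Suppose now that $y\in X^f$ and that $F_A$ is GV. A surjection $u:F\to\mathbb C_y$ and a point $\tilde y$ over $y$ give a surjection $F_A\to\mathbb C_{a(\tilde y)}$. By Theorems 1.2.a and 1.3.a, its transform is a nonzero morphism of sheaves
$$\sigma:\mathcal P^{-1}|_{\{a(\tilde y)\}\times\hat A}\longrightarrow F_A^\sharp.\tag{2}$$

**Lemma 2.4.**

a. *If $F_A$ is IT(0), then $F$ is continuously generated at every point of $X^f$.*

b. *Suppose that $F_A$ is GV, and that $F$ is invertible near $x$ and continuously generated at $x$. Then $(I_xF)_A$ is GV, and $V^i((I_xF)_A)=V^i(F_A)$ for $i\geq2$.*

*Proof.* a. Here $F_A^\sharp$ is locally free, so $\sigma$ is nonzero on the fibre at a general $P$. The map on this fibre is the transpose of the $\tilde y$-component of $u_P$.

b. There is an exact sequence
$$0\to(I_xF)_A\to F_A\to\mathcal O_{\pi^{-1}(f(x))}\to0.$$
This proves the statement for $i\geq2$. For general $P$, the twisted sequence is exact on global sections by Proposition 2.3.a, and $H^1(F_A\otimes P)=0$. Hence $V^1((I_xF)_A)$ is a proper closed subset. ∎

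The next lemma is related to Pareschi's generation of sheaves by subvarieties of $\hat A$ [Pa2], and to the use of the components of $V^0$ in [JLT].

Let $M$ be a line bundle on $X$. A translate $S$ of an abelian subvariety of $\hat A$ is *admissible for $M$ at $\tilde y$* if, for general $P\in S$, some element of $H^0(M,P)$ is nonzero at $\tilde y$. We write the group law of $\hat A$ additively when dealing with subvarieties.

**Lemma 2.5.** *Let $F_A$ be GV, let $y\in X^f$, and let $\tilde y$ lie over $y$. Assume one of the following.*

a. *$\hat A$ is admissible for $M$ at $\tilde y$.*

b. *$V^i(F_A)=\emptyset$ for $i\geq2$, and the abelian subvarieties $S-S$, with $S$ admissible for $M$ at $\tilde y$, generate $\hat A$.*

*Then $F\otimes M$ is continuously generated at $y$.*

*Proof.* Fix a surjection $u:F\to\mathbb C_y$. Let $\mathcal I\subset F_A^\sharp$ be the image of the morphism (2), and let $Z$ be a component of its support.

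**Step 1.** There is an admissible $S$ with $Z+S=\hat A$.

This is clear in case (a). In case (b), $\Phi(F_A)$ is locally a complex of vector bundles in degrees 0 and 1. So $F_A^\sharp$ has projective dimension at most one, and its associated points have codimension at most one. Thus $Z$ is either $\hat A$ or a prime divisor. In the first case any admissible $S$ will do. A prime divisor with $Z+S\neq\hat A$ is invariant under $S-S$, and this cannot hold for all admissible $S$.

**Step 2.** We construct a section of $\rho^*F$ with infinitesimal coefficients.

Let $S^0\subset S$ be a dense open set on which $h^0(M,P)$ is constant and some section is nonzero at $\tilde y$. Take a general $R\in\hat A$ and put $S'=R-S$. Since $Z\times S^0\to\hat A$ is dominant, there is $P_0\in Z$ with $R-P_0\in S^0$.

The variety $S'$ is a general fibre of $\hat A\to\hat A/(S-S)$. By generic flatness of $F_A^\sharp/\mathcal I$ over this quotient, the map $\mathcal I|_{S'}\to F_A^\sharp|_{S'}$ is injective. Its source has nonzero stalk at $P_0$, by Nakayama's lemma. By Krull's intersection theorem, for large $k$ the morphism $\sigma$ remains nonzero in
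$$J=F_A^\sharp\otimes\mathcal O_{S',P_0}/\mathfrak m^k.$$
By (1), the quotient map $F_A^\sharp\to J$ is a section $s$ of $\rho^*F\otimes(a\times1)^*\mathcal P\otimes J$ on $Y\times\hat A$. By naturality, $u(s)(\tilde y)$ is a nonzero element of $J$.

**Step 3.** By Grauert's theorem on $S^0$, there are a neighbourhood $\Omega$ of $P_0$ in $S'$ and a section $t$ of $\rho^*M\otimes a^*R\otimes(a\times1)^*\mathcal P^{-1}$ on $Y\times\Omega$ with $t(\tilde y,P_0)\neq0$. The Poincaré factors cancel in the product, so
$$st\in H^0(F\otimes M,R)\otimes_{\mathbb C}J.$$
Since $t(\tilde y,\cdot)$ is a unit at $P_0$, the element $u(st)(\tilde y)$ of $J$ is nonzero. Applying a suitable linear form on $J$, we obtain an element of $H^0(F\otimes M,R)$ with nonzero image under $u$. ∎

## 3. Multiplication maps

In this section $X=T$. Let $L$ be an ample line bundle on $T$, and let $B\equiv mL$ with $m\geq2$. We write $L_A=\pi^*L$, $B_A=\pi^*B$, and
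$$W=H^0(T,B)\subset H^0(A,B_A).$$
Our aim is to control multiplication by this incomplete linear series. For an Artinian local quotient $\Lambda$ of a local ring of $\hat A$, put $A_\Lambda=A\times\operatorname{Spec}\Lambda$, and similarly for $T$.

**Lemma 3.1.** *There are points $P_0,\dots,P_n\in\hat A$ and effective divisors $D_0,\dots,D_n$ on $A$, with $D_i\equiv NL_A$ and $\bigcap D_i=\emptyset$, which have the following property. If $\delta_i$ is an equation of $D_i$, $k\geq1$, and $\Lambda=\mathcal O_{\hat A,P_i}/\mathfrak m^k$, then*
$$\delta_i^k\cdot H^0(A_\Lambda,L_A\otimes B_A(-kD_i)\otimes\mathcal P)\subset W\cdot H^0(A_\Lambda,L_A\otimes\mathcal P).$$

*Proof.* Fix a finite subset of $T$. By Lemma 2.4.a and Proposition 2.3.a, for general $P$ the rank $N$ bundle $L\otimes\pi_*P$ is globally generated along this subset. So $N$ general sections $s_1,\dots,s_N$ give a map
$$s:\mathcal O_T^N\to L\otimes\pi_*P$$
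whose determinant $\delta$ is nonzero at each of these points. Since $\pi^*\pi_*P=\bigoplus_g g^*P$, the divisor $D$ of $\delta$ is numerically equivalent to $NL$.

Choose such divisors successively, each containing no component of the intersection of the previous ones. We get $n+1$ divisors with empty intersection, and we let the $D_i$ be their pull-backs to $A$.

It remains to prove the inclusion for one triple $(P,s,\delta)$. Since $L_A$ is IT(0), the $s_j$ extend to sections $\tilde s_j$ of $L_A\otimes\mathcal P$ on $A_\Lambda$. These define a map of rank $N$ bundles on $T_\Lambda$,
$$\tilde s:\mathcal O^N\to L\otimes(\pi\times1)_*\mathcal P.$$
Locally, $\det\tilde s$ is congruent to $\delta$ modulo $\mathfrak m$. It is therefore a nonzerodivisor, and $\tilde s$ is injective. The determinant annihilates $\mathcal C=\operatorname{coker}\tilde s$. Hence $\delta\mathcal C\subset\mathfrak m\mathcal C$ locally, and $\delta^k\mathcal C=0$.

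Now tensor $\tilde s$ by $B$. Any global section of its target which is divisible by $\delta^k$ lies in the image sheaf. By injectivity, it equals $\sum w_j\tilde s_j$ with $w_j\in H^0(T_\Lambda,B)=W\otimes\Lambda$. ∎

**Lemma 3.2.** *Let $C\equiv cL_A$ and $H\equiv wL_A$ be line bundles, where $c,w$ are positive integers. A nonzero section of*
$$\mathcal V=\Phi(C)^\vee\otimes[-w]^*\Phi(H)^\vee$$
*vanishes to order at most $n(w+1/c)$ at any point of $\hat A$.*

*Proof.* We have $[-w]\circ\phi_C=\phi_H\circ[-c]$. By Theorem 1.2.b, $\phi_C^*\mathcal V$ is a sum of line bundles numerically equivalent to $(c+c^2w)L_A$. Suppose the section vanishes to order $\nu$ at a point. A nonzero component of its pull-back defines a divisor $E\equiv(c+c^2w)L_A$ with multiplicity at least $\nu$ along a coset of $\ker\phi_C$.

Choose an isogeny $\tau_0:A\to A'$ with $L_A\equiv\tau_0^*\Theta$, where $\Theta$ is principal. Put $\tau=\tau_0\circ[c]$ and $d=\deg\tau$. Then $\ker\tau\subset\ker\phi_C$, the integer $c$ divides $d$, and $E\equiv(w+1/c)\tau^*\Theta$. So $\tau_*E\equiv d(w+1/c)\Theta$ has a point of multiplicity at least $d\nu$. Apply Theorem 1.5.b. ∎

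**Proposition 3.3.** *Let $w$ be a positive integer with $m\geq(n+1)(nw+1)N$, and let $\mu=[w]:A\to A$. For every line bundle $H\equiv wL_A$, the multiplication map*
$$\mu^*W\otimes H^0(\mu^*L_A\otimes H)\longrightarrow H^0(\mu^*(L_A\otimes B_A)\otimes H)$$
*is surjective.*

*Proof.* Let $\lambda$ be a linear form on the target which vanishes on the image. We show that $\lambda=0$.

**Step 1.** Put $k=nw+1$ and $C_i=L_A\otimes B_A(-kD_i)$. Then $C_i\equiv cL_A$ with $c=m+1-kN>n$. For $P\in\hat A$, consider the bilinear form
$$\beta_i(P)(h,t)=\lambda\big(\mu^*(\delta_i^kh)\cdot t\big),\qquad h\in H^0(C_i\otimes P),\quad t\in H^0(H\otimes\mu^*P^{-1}).$$
Since $(\mu\times1)^*\mathcal P^{-1}\cong(1\times[-w])^*\mathcal P$, the same formula over $\hat A$ defines a section $\beta_i$ of $\Phi(C_i)^\vee\otimes[-w]^*\Phi(H)^\vee$.

Both bundles commute with base change. Take $h,t$ over $\Lambda=\mathcal O_{\hat A,P_i}/\mathfrak m^k$. By Lemma 3.1,
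$$\mu^*(\delta_i^kh)\cdot t\in\big(\mu^*W\cdot H^0(\mu^*L_A\otimes H)\big)\otimes\Lambda,$$
and $\lambda$ annihilates this space. So $\beta_i$ vanishes to order at least $k$ at $P_i$. Since $k>n(w+1/c)$, Lemma 3.2 gives $\beta_i=0$.

**Step 2.** The sections $\delta_0^k,\dots,\delta_n^k$ have no common zero, so their Koszul complex is exact. Tensor it by $L_A\otimes B_A\otimes P$. As $m+1>(n+1)kN$, all its terms are sums of ample line bundles and have no higher cohomology. Thus, for every $P$,
$$H^0(L_A\otimes B_A\otimes P)=\sum_i\delta_i^k\,H^0(C_i\otimes P).$$
By Step 1, $\lambda$ vanishes on $\mu^*H^0(L_A\otimes B_A\otimes P)\cdot H^0(H\otimes\mu^*P^{-1})$ for all $P$.

For every $Q\in\hat A$ we have
$$H^0(\mu^*(L_A\otimes B_A)\otimes Q)=\bigoplus_{\mu^*P\cong Q}\mu^*H^0(L_A\otimes B_A\otimes P).$$
By Theorem 1.5.a, the products above therefore span the target. Hence $\lambda=0$. ∎

## 4. Proof of the Main Theorems

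**Theorem 4.1.** *Let $f:X\to T$ be finite. Let $M$ be a line bundle on $X$, continuously generated at every point, such that $M_A$ is GV. Then $M^m$ is base point free for $m\geq2$ and very ample for $m\geq3$. This applies to $M=\omega_X\otimes L$ for every nef and big line bundle $L$.*

*Proof.* By Proposition 2.3, all positive powers of $M$ are continuously generated everywhere, and $M^m$ is base point free for $m\geq2$.

Let $x\in X$. By Lemma 2.4.b, $(I_x\otimes M)_A$ is GV. By Proposition 2.3.a, $\hat A$ is admissible for $M$ at every point of $Y$. Lemma 2.5.a shows that $I_x\otimes M^2$ is continuously generated at every point, including $x$. By Proposition 2.3.c, $I_x\otimes M^m$ is globally generated for $m\geq3$. As $x$ is arbitrary, $M^m$ is very ample.

If $M=\omega_X\otimes L$, then $M_A$ is IT(0) by Kawamata–Viehweg vanishing on $Y$, and Lemma 2.4.a applies. ∎

For $G=1$ the last assertion is due to Pareschi and Popa [PP1]. For $X=T$ it is the Lefschetz theorem of [CI].

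**Theorem 4.2.** *Let $X=(C_1\times\dots\times C_r)/G$, where the $C_i$ are smooth projective curves of genus at least 2 and the finite group $G$ acts freely. Then $|mK_X|$ is base point free for $m\geq2$ and very ample for $m\geq3$.*

*Proof.* Put $Y=\prod C_i$ and $A=\prod\operatorname{Pic}^1(C_i)$, with any choice of origin. Every automorphism of $Y$ is given by a permutation of the factors and isomorphisms between them [Cat, §3]. So $G$ acts on $A$, and the Abel embedding $a:Y\to A$ is equivariant.

We claim that the action on $A$ is free. Suppose that an element $g$ of prime order $\ell$ has a fixed point on $A$.

If $g$ preserves the factor $C_i$, it fixes the class of a line bundle of degree one on $C_i$. An invariant line bundle for a cyclic group can be linearized. If $g$ acted freely on $C_i$, this bundle would descend, and its degree would be divisible by $\ell$. Hence $g$ has a fixed point on $C_i$.

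On a block of $\ell$ factors permuted cyclically, $g$ has fixed points of the form $(c,gc,\dots,g^{\ell-1}c)$. So $g$ has a fixed point on $Y$, a contradiction.

We obtain a finite morphism $f:X\to T=A/G$ with $Y=X\times_TA$. The sheaf $(\omega_X)_A=a_*\omega_Y$ is GV. By Riemann–Roch, a given point of $C_i$ is not a base point of $\omega_{C_i}\otimes P_i$ for general $P_i\in\operatorname{Pic}^0(C_i)$. Taking products, $\omega_X$ is continuously generated everywhere. Apply Theorem 4.1. ∎

*Remark.* Beauville surfaces have $|K_X|=\emptyset$, and the bicanonical map of a product with a factor of genus 2 is not birational. So neither bound can be lowered.

**Theorem 4.3.** *Let $X$ be a smooth projective variety of general type which admits a generically finite morphism to a hyperelliptic variety. Then $|mK_X|$ is birational for $m\geq5$. If $\chi(\omega_X)>0$, it is birational for $m\geq3$.*

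*Proof.* **Step 1.** Replace $Y$ by a connected component and $G$ by its stabilizer. Then $G$ acts on the variety $\operatorname{Alb}(Y)$, and the morphism $\operatorname{Alb}(Y)\to A$ is equivariant. So this action is free, and we may assume that $a$ is the Albanese map of $Y$.

For each component $S$ of $V^0(a_*\omega_Y)$, choose $P\in S$ at which $h^0(\omega_X,P)$ is minimal on $S$, and a nonzero $t_S\in H^0(\omega_X,P)$. By Grauert's theorem, $t_S$ extends to nearby points of $S$. Hence $S$ is admissible for $\omega_X$ wherever $t_S$ does not vanish. Choose also a nonzero $\eta\in H^0(Y,\omega_Y)$, by pulling back a form from $A$.

Let $U\subset X^f$ be a dense open set such that $\eta$ and all the $t_S$ are nowhere zero on $\rho^{-1}(U)$.

**Step 2.** Suppose that $\chi(\omega_X)>0$. By Theorem 1.4.a, $V^0(a_*\omega_Y)=\hat A$. So $\omega_X$ and its positive powers are continuously generated on $U$.

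Let $x,y$ be distinct points of $U$. By Lemmas 2.4.b and 2.5.a, $I_x\otimes\omega_X^2$ is continuously generated at $y$. By Proposition 2.3.c, for $m\geq3$ some section of $\omega_X^m$ vanishes at $x$ but not at $y$. So $|mK_X|$ is birational.

**Step 3.** In general we use the vanishing argument for twisted bicanonical systems of [CH1, Lemma 2.1]. Write $K_X\sim_{\mathbb Q}H+D$, with $H$ an ample and $D$ an effective $\mathbb Q$-divisor. Put $F=\omega_X^2\otimes\mathcal J(D)$, where $\mathcal J(D)$ is the multiplier ideal.

Multiplier ideals commute with étale pull-back, so Nadel vanishing gives
$$H^i(Y,\rho^*F\otimes a^*Q)=0$$
for all $i>0$ and all nef line bundles $Q$ on $A$. Taking $Q$ sufficiently ample shows that $R^ia_*\rho^*F=0$ for $i>0$. Taking $Q\in\hat A$ then shows that $F_A$ is IT(0).

Shrink $U$ so that it misses the support of $D$. By Lemma 2.4.a, $F$ is continuously generated on $U$, and hence so is $\omega_X^2$. Multiplying by powers of $\eta$, the same holds for $\omega_X^k$ for every $k\geq2$.

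Let $x,y$ be distinct points of $U$. By Lemma 2.4.b, $(I_xF)_A$ is GV and its loci $V^i$ are empty for $i\geq2$. By Step 1 and Theorem 1.4.b, Lemma 2.5.b applies with $M=\omega_X$. Thus $I_xF\otimes\omega_X$ is continuously generated at $y$.

For $m\geq5$, tensor by $\omega_X^{m-3}$ and apply Proposition 2.3.c. We obtain a section of $\omega_X^m$ vanishing at $x$ but not at $y$. ∎

*Remark.* The hypothesis holds if $\pi_1(X)$ is generically large in the sense of [Ko], torsion free and virtually abelian. Indeed, a Galois étale cover $Y$ with free abelian fundamental group then has maximal Albanese dimension. The group $\pi_1(X)$ acts properly discontinuously on the universal cover of $\operatorname{Alb}(Y)$. Being torsion free, it acts freely.

**Theorem 4.4.** *Let $T=A/G$ be a hyperelliptic variety of dimension $n$, let $L$ be ample, and let $p\geq0$. Every line bundle $B\equiv mL$ with*
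$$m\geq p+1+(n+1)^2|G|$$
*satisfies $N_p$. In particular, there is a constant $c(n)$ such that $K_T+mL$ satisfies $N_p$ for all $m\geq p+c(n)$.*

*Proof.* We pass from multiplication maps to syzygies by fractional twists of the kernel bundle, as in [JP] and [Ca1].

The bundle $B$ is a product of two ample line bundles. It is therefore globally generated, by Lemma 2.4.a and Proposition 2.3.c. Its positive powers have no higher cohomology.

Put $\kappa=(n+1)^2N$, $w=\lfloor m/\kappa\rfloor\geq1$ and $\mu=[w]$. Then $m\geq\kappa w\geq(n+1)(nw+1)N$. Let $\mathcal M=\mu^*\pi^*M_B$, so that
$$0\to\mathcal M\to\mu^*W\otimes\mathcal O_A\to\mu^*B_A\to0$$
is exact. Every line bundle numerically equivalent to $(w^2+w)L_A$ has the form $\mu^*L_A\otimes H$ with $H\equiv wL_A$. By Proposition 3.3 and this sequence, $\mathcal M\otimes L_A^{w^2+w}$ is IT(0).

Since $m/(w+1)<\kappa$, we have
$$p+1\leq m-\kappa<\frac{mw}{w+1},\qquad\text{and so}\qquad(p+1)(w^2+w)<mw^2.$$
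Let $1\leq j\leq p+1$ and $h\geq1$. Then $\mathcal M^{\otimes j}\otimes\mu^*B_A^h$ is the tensor product of $(\mathcal M\otimes L_A^{w^2+w})^{\otimes j}$ with an ample line bundle. It is IT(0) by Theorem 1.3.b.

The group $H^1(T,M_B^{\otimes j}\otimes B^h)$ is a direct summand of the first cohomology group of this bundle, so it vanishes. Proposition 1.6 gives $N_p$.

For the last assertion, note that $K_T\equiv0$. Dividing $A$ by the subgroup of translations in $G$, we may assume that $G$ embeds in $GL_{2n}(\mathbb Z)$. By Minkowski's theorem, $|G|$ is then bounded in terms of $n$. ∎

*Remark.* A line bundle of degree $m$ on an elliptic curve satisfies $N_p$ only if $m\geq p+3$. Taking products shows that the coefficient of $p$ in Theorem 4.4 cannot be lowered in any dimension.

## References

[AFG] M. Alessandro, D. Frapporti, C. Gleissner, *Pluricanonical geometry of varieties isogenous to a product and abelian covers*, arXiv:2512.21294.

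[BaL] P. Bangere, J. Lacini, *Syzygies of adjoint linear series on projective varieties*, Duke Math. J. 174 (2025).

[BL] C. Birkenhake, H. Lange, *Complex Abelian Varieties*, 2nd ed., Springer, 2004.

[Ca1] F. Caucci, *The basepoint-freeness threshold and syzygies of abelian varieties*, Algebra Number Theory 14 (2020).

[Ca2] F. Caucci, *On Mukai's conjecture for hyperelliptic varieties*, arXiv:2509.06629.

[Cat] F. Catanese, *Fibred surfaces, varieties isogenous to a product and related moduli spaces*, Amer. J. Math. 122 (2000).

[CCZ] J. A. Chen, M. Chen, D.-Q. Zhang, *The 5-canonical system on 3-folds of general type*, J. Reine Angew. Math. 603 (2007).

[CH1] J. A. Chen, C. D. Hacon, *Characterization of abelian varieties*, Invent. Math. 143 (2001); numbering as in arXiv:math/9903184.

[CH2] J. A. Chen, C. D. Hacon, *Pluricanonical maps of varieties of maximal Albanese dimension*, Math. Ann. 320 (2001).

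[CH3] J. A. Chen, C. D. Hacon, *Linear series of irregular varieties*, in Algebraic Geometry in East Asia (Kyoto, 2001), World Scientific.

[CI] S. Chintapalli, J. N. Iyer, *Embedding properties of linear series on hyperelliptic varieties*, arXiv:1301.0706.

[EL1] L. Ein, R. Lazarsfeld, *Syzygies and Koszul cohomology of smooth projective varieties of arbitrary dimension*, Invent. Math. 111 (1993).

[EL2] L. Ein, R. Lazarsfeld, *Singularities of theta divisors and the birational geometry of irregular varieties*, J. Amer. Math. Soc. 10 (1997).

[GL1] M. Green, R. Lazarsfeld, *Deformation theory, generic vanishing theorems, and some conjectures of Enriques, Catanese and Beauville*, Invent. Math. 90 (1987).

[GL2] M. Green, R. Lazarsfeld, *Higher obstructions to deforming cohomology groups of line bundles*, J. Amer. Math. Soc. 4 (1991).

[H] C. D. Hacon, *A derived category approach to generic vanishing*, J. Reine Angew. Math. 575 (2004).

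[JLT] Z. Jiang, M. Lahoz, S. Tirabassi, *On the Iitaka fibration of varieties of maximal Albanese dimension*, Int. Math. Res. Not. (2013).

[JP] Z. Jiang, G. Pareschi, *Cohomological rank functions on abelian varieties*, Ann. Sci. Éc. Norm. Supér. 53 (2020).

[Ko] J. Kollár, *Shafarevich Maps and Automorphic Forms*, Princeton University Press, 1995.

[Li] P. Linnell, *Division rings and group von Neumann algebras*, Forum Math. 5 (1993).

[Mo] J. Moody, *Brauer induction for $G_0$ of certain infinite groups*, J. Algebra 122 (1989).

[Mu] S. Mukai, *Duality between $D(X)$ and $D(\hat X)$ with its application to Picard sheaves*, Nagoya Math. J. 81 (1981).

[Pa1] G. Pareschi, *Syzygies of abelian varieties*, J. Amer. Math. Soc. 13 (2000).

[Pa2] G. Pareschi, *Generation and ampleness of coherent sheaves on abelian varieties, with application to Brill–Noether theory*, Pure Appl. Math. Q. 20 (2024).

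[PP1] G. Pareschi, M. Popa, *Regularity on abelian varieties I*, J. Amer. Math. Soc. 16 (2003).

[PP2] G. Pareschi, M. Popa, *Regularity on abelian varieties III: relationship with generic vanishing and applications*, Clay Math. Proc. 14 (2011).

[PP3] G. Pareschi, M. Popa, *GV-sheaves, Fourier–Mukai transform, and generic vanishing*, Amer. J. Math. 133 (2011).
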